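# Reeb chords from positive loops: a short proof by Lagrangian suspension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelukhin proved Arnol'd's chord conjecture for many prequantization spaces and for other contact manifolds with a positive loop of contactomorphisms. We give a short proof that uses no Floer theory. Positivity places the Lagrangian suspension of the loop in the product of the symplectization with a disc of fixed area, where Gromov's original argument applies. For prequantizations this also halves the known bound on the length of the chord, and the new bound is optimal.

## 1. Results

Throughout, $Y$ is a closed cooriented contact manifold, $\alpha$ is any contact form, $\phi^t$ is its Reeb flow, and $K\subset Y$ is a nonempty closed Legendrian. A *chord* of length $T>0$ is a Reeb trajectory $[0,T]\to Y$ with both ends on $K$. The symplectization is $SY=(0,\infty)\times Y$ with $\lambda=s\alpha$.

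A smooth loop $(\theta_t)_{t\in\mathbb R/\mathbb Z}$ of contactomorphisms with $\theta_0=\mathrm{id}$ is *positive* if its Hamiltonian $g_t=\alpha(\dot\theta_t\circ\theta_t^{-1})$ is positive. We write $\max g$ and $\min g$ for the extrema over $\mathbb R/\mathbb Z\times Y$.

A *prequantization* of a closed symplectic manifold $(M,\omega)$ is a principal $\mathbb R/\mathbb Z$-bundle $q:Y\to M$ with a connection form $\alpha_0$ such that $d\alpha_0=q^*\omega$. If $\alpha=f\alpha_0$, the circle action is a positive loop with $g=f$. We call $K$ *relatively spin* if it is orientable and $w_2(K)$ is the restriction of a class in $H^2(Y;\mathbb F_2)$, and similarly for Lagrangians.

**Theorem A.** *Let $Y$ be a prequantization of $(M,\omega)$ and let $\alpha=f\alpha_0$. Assume one of the following:*

- *(a) $Y$ is Liouville fillable;*
- *(b) $M$ is symplectically aspherical, or monotone with minimal Chern number at least $2$;*
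- *(c) $K$ is relatively spin.*

*Then $K$ has a chord of length at most $\max f$.*

The bound is optimal. Take $f=1$, and let $K$ be a horizontal lift of an embedded circle with trivial holonomy in $M=T^2$. Its shortest chord has length $1$.

**Theorem B.** *If $Y$ is Liouville fillable and has a positive loop, then $K$ has a chord of length at most $\max g$.*

Theorem B contains Theorem A(a). It also covers links of isolated weighted homogeneous hypersurface singularities, such as Brieskorn manifolds: the Milnor fibre is a filling, and the weighted circle action is a positive loop.

Following [Sh], $Y$ is *of displacement type* if every closed Lagrangian in $SY$ on which the periods of $\lambda$ lie in $\rho\mathbb Z$, $\rho>0$, has displacement energy at least $\rho$. It is *of $\mathbb Q$ displacement type* if this holds for relatively spin Lagrangians.

**Theorem C.** *Suppose $Y$ has a positive loop. If $Y$ is of displacement type, or if $Y$ is of $\mathbb Q$ displacement type and $K$ is relatively spin, then $K$ has a chord of length at most $2\max g$.*

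### Previous work

The chord conjecture was proved by Mohnke [Mo] for boundaries of subcritical Weinstein domains, by Hutchings and Taubes [HT] in dimension three, and by Zhou [Zh] for boundaries of Liouville domains with vanishing symplectic cohomology. Various cosphere bundles are treated in [BC, GZ].

The existence statements in Theorems A–C are due to Shelukhin [Sh, Theorems 1, 3, 14 and Proposition 8]. He obtains the bound $2\max f$ in Theorem A and expects that the factor $2$ can be removed [Sh, Corollary 4, Remark 5]. His is the only proof I know of. He first proves Theorem C, using Usher's trick and cutoff estimates from contact Hofer geometry. He then verifies displacement type case by case, using:

- Chekanov's theorem for (a);
- Lagrangian Floer complexes in action windows, with SFT compactness or intersection arguments, for (b);
- an adaptation of Daemi and Fukaya's Floer theory in divisor complements, based on RGW compactifications, for (c).

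### What is new

We prove Theorems A and B without displacing anything, so displacement type never has to be verified. Formula (1) below reduces both theorems to Gromov's equation $\bar\partial u=\text{const}$ on a disc [Gr], with Sikorav's area estimate [Si]. This also removes the factor $2$.

Theorems B and A(b) then need only Gromov compactness for discs [Fr] and standard Fredholm theory [MS]. Case (c) still needs virtual perturbations, as in [Sh]. However, it uses only cobordism invariance for one ordinary moduli space of stable discs in which no disc bubbles occur; the statement is in §5.3.

Theorem C is independent of the rest. Its proof keeps Shelukhin's idea and replaces the cutoff argument by a single truncation.

The suspension is classical. Eliashberg and Polterovich [EP] study positive loops through $SY\times T^*S^1$. Polterovich [Po] combined a different suspension with Sikorav's estimate to bound displacement energy. Guo and Zhou [GZ] cap off a $T^*S^1$ factor by a disc. The observation here is that, for a positive loop, this capping changes no periods.

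## 2. Two Lagrangians

We may assume that $K$ is connected. If $K$ has no chord of length $\le C$, where $C>0$, then by compactness it has none of length $\le T$ for some $T>C$.

**Mohnke's Lagrangian [Mo].** Suppose $K$ has no chord of length $\le T$. Then $(k,\tau)\mapsto\phi^\tau(k)$ embeds $K\times[0,T]$ in $Y$. Given $0<\rho<T$, choose a smooth simple closed curve $\gamma\subset(0,1)\times(0,T)$ enclosing area $\rho$, and set
$$L=\{(s,\phi^\tau(k)) : k\in K,\ (s,\tau)\in\gamma\}\cong K\times S^1 .$$
The form $\lambda$ restricts to $s\,d\tau$, which is pulled back from $\gamma$. So $L$ is a Lagrangian in $\{s<1\}\subset SY$ with period group $\rho\mathbb Z$.

**Its suspension.** A positive loop lifts to a loop $\Theta_t$ of diffeomorphisms of $SY$ preserving $\lambda$. The vector field $V_t$ generating $\Theta_t$ has Hamiltonian $G_t=\lambda(V_t)=sg_t>0$. Give $\mathbb C$ the form $\lambda_{\mathbb C}=\frac12(x\,dy-y\,dx)$, and define $\iota:L\times\mathbb R/\mathbb Z\to SY\times\mathbb C$ by
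$$\iota(x,t)=\Big(\Theta_t^{-1}(x),\ \sqrt{G_t(x)/\pi}\;e^{2\pi it}\Big).\tag{1}$$

**Lemma 1.** *The image $\Lambda$ of $\iota$ is an embedded Lagrangian on which $\lambda+\lambda_{\mathbb C}$ has period group $\rho\mathbb Z$. It lies in $SY\times\{\pi|w|^2<\max g\}$.*

*Proof.* The argument of the second coordinate determines $t$ smoothly, and the first coordinate then determines $x$. So $\iota$ is an embedding.

Since $\Theta_t$ preserves $\lambda$, we have
$$\iota^*\lambda=\lambda|_L-G_t\,dt,\qquad \iota^*\lambda_{\mathbb C}=G_t\,dt .$$
The sum is $\lambda|_L$, which is closed with period group $\rho\mathbb Z$. Finally, $G_t<\max g$ on $L$ because $s<1$ there. ∎

Suppose Theorem A or B fails. In Theorem A, take the loop to be the circle action. We can choose $T>\rho>\max g$. Defining $r>0$ by $\pi r^2=\max g$, we obtain
$$\text{a closed Lagrangian }\ \Lambda\subset SY\times\{|w|<r\}\ \text{ with period group }\rho\mathbb Z,\quad \rho>\pi r^2.\tag{2}$$
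In §§4–5 we derive a contradiction from (2). For a Liouville filling this is Sikorav's argument, and we arrange it so that it also applies to prequantizations.

## 3. Proof of Theorem C

Suppose there is no chord of length $\le 2T$, where $T>\max g$. Put $m=\min g>0$, and construct $L$ as above with $T-m<\rho<T$. The inclusion of $L$ is homotopic to its projection onto $K$, so $L$ is relatively spin if $K$ is.

Let $b:(0,\infty)\to[0,1]$ be smooth, compactly supported in $(0,1)$, and equal to $1$ near $s(L)$. Let $\psi^t$ be the Hamiltonian flow of $a=Ts\,b(s)$. On $L$ it is given by $(s,y)\mapsto(s,\phi^{tT}y)$. Hence $\psi^1(L)\cap L=\emptyset$, because an intersection point would give a chord with length in $(0,2T)$.

The isotopy $\Theta_t^{-1}\psi^t$ also ends at $\psi^1$. Its Hamiltonian is
$$H_t=(a-G_t)\circ\Theta_t .$$
We have $H_t\le T-m$ everywhere, and $H_t<0$ outside a fixed compact set. Along the trajectory of $x\in L$,
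$$H_t(\Theta_t^{-1}\psi^tx)=(a-G_t)(\psi^tx)\ \ge\ \delta:=(T-\max g)\min_L s>0 .$$

Choose a smooth function $\chi$ with $0\le\chi(e)\le\max(e,0)$, and with $\chi(e)=e$ for $e\ge\delta/2$. Then $\chi\circ H_t$ is compactly supported and takes values in $[0,T-m]$. It agrees with $H_t$ near the trajectories of $L$, so its time-one map displaces $L$. The displacement energy of $L$ is therefore at most $T-m<\rho$, a contradiction. ∎

## 4. Gromov's equation

Assume (2) from now on.

### 4.1. The ambient manifold

We use a manifold $X$ containing $SY$ as an open subset. It carries a one-form $\lambda$ extending $s\alpha$, a symplectic form $\Omega$, an $\Omega$-compatible almost complex structure $J$, and a proper smooth function $h:X\to[0,\infty)$, such that:

1. $\Omega=d\lambda$ near the projection of $\Lambda$ to $SY$;
2. $d\lambda(\cdot,J\cdot)$ is symmetric and nonnegative, and is positive definite on $SY$;
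3. $h$ is subharmonic along $J$-holomorphic curves.

*For Theorem B*, let $X$ be the completed filling and let $\Omega=d\lambda$. Take $J$ of contact type on the end. Take $h$ to be an unbounded convex nondecreasing function of the radial coordinate on the end, extended by zero.

*For Theorem A(b),(c)*, let $X$ be the Hermitian line bundle $q:E\to M$ associated with $Y$, and identify $M$ with its zero section. Put $h=\pi|\cdot|^2$ and $\lambda=h\alpha_0$. This form is smooth on $E$, and $E\setminus M$ is identified with $SY$ by $h=sf$.

Fix an $\omega$-compatible $J_M$. Let $J$ be $i$ on the fibres and the lift of $J_M$ on the horizontal spaces. Properties 2 and 3 follow from
$$d\lambda=dh\wedge\alpha_0+h\,q^*\omega,\qquad -dh\circ J=4\pi\lambda .$$
Choose $0<2\varepsilon<\min_\Lambda h$ and a function $\sigma$ with $\sigma'>0$, with $\sigma(h)=h+\varepsilon$ near $0$, and with $\sigma(h)=h$ for $h\ge2\varepsilon$. Set $\Omega=d(\sigma(h)\alpha_0)$. Near $M$ this is $d\lambda+\varepsilon q^*\omega$, so it extends to a symplectic form on $E$. It is compatible with $J$ and satisfies property 1.

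In both cases put
$$X'=X\times\mathbb C,\quad J'=J\oplus i,\quad \lambda'=\lambda+\lambda_{\mathbb C},\quad \Omega'=\Omega+d\lambda_{\mathbb C}.$$
The submanifold $\Lambda$ is $\Omega'$-Lagrangian. The word *area* will always mean the integral of the exact form $d\lambda'$.

By property 2, a connected holomorphic curve has nonnegative area, and it is constant if it has area zero and meets $SY\times\mathbb C$. Stokes' theorem now gives two facts.

- **(D)** A nonconstant holomorphic disc with boundary on $\Lambda$ has area at least $\rho$.
- **(S)** A nonconstant holomorphic sphere misses $SY\times\mathbb C$. If $X=E$, it lies in some $M\times\{w\}$. If $X$ is a completed Liouville filling, there are none.

### 4.2. The equation

Let $D\subset\mathbb C$ be the closed unit disc, with coordinate vector fields $\partial_1,\partial_2$. For $u=(v,w):D\to X'$ write
$$\bar\partial u=\tfrac12(\partial_1u+J'\partial_2u),\qquad \partial u=\tfrac12(\partial_1u-J'\partial_2u).$$
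In the seminorm $|\xi|^2=d\lambda'(\xi,J'\xi)$ we have
$$\operatorname{area}(u)=\int_D\big(|\partial u|^2-|\bar\partial u|^2\big).\tag{3}$$

For $c\in[0,r]$ consider the problem
$$\bar\partial u=(0,c)+\nu(c,z,u),\qquad u(\partial D)\subset\Lambda.\tag{4}$$
Here $\nu(c,z,\cdot)$ is a smooth family of vector fields on $X'$, used only for transversality. We require it to vanish outside $(0,r)\times\operatorname{int}D\times U$, where $U$ is a fixed open neighbourhood of $\Lambda$ with compact closure in $SY\times\mathbb C$. We also require
$$\pi(r+\sup|\nu|)^2<\rho ,$$
which holds for small $\nu$ by (2).

Following Gromov, we pass to graphs. Put $Z=\mathbb C\times X'$ and $N=\partial D\times\Lambda$. Let $J_c$ be the almost complex structure on $Z$ that equals $J'$ on the fibres $\{z\}\times X'$ and satisfies
$$J_c\partial_1=\partial_2-2J'\big((0,c)+\nu\big).$$
A map solves (4) exactly when its graph is a $J_c$-holomorphic disc with boundary on $N$. For large $\kappa$, the form $\kappa\,d\lambda_{\mathbb C}+\Omega'$ tames every $J_c$, and $N$ is Lagrangian for it.

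Along a $J_c$-curve outside the compact support of $\nu$, the maps $z$, $v$ and $w-c\bar z$ are holomorphic. So the proper function $|z|^2+h+|w|^2$ is subharmonic there. By the maximum principle, all stable discs with boundary on $N$ lie in one compact set, and Gromov compactness applies.

Fix $p\in\Lambda$ and let $\beta=[D\times\{p\}]\in H_2(Z,N)$.

**Lemma 2.** *A stable $J_c$-holomorphic disc in class $\beta$, with at most one boundary marked point and no interior marked points, is the graph of a solution $u$ of (4) with trees of spheres attached at interior points. Each tree lies in a fibre. If $c=0$, then $u$ is constant and there are no trees. If $c=r$, there is no such stable disc.*

*Proof.* Projection to the $z$-plane is holomorphic and has total degree one over $D$. So one component is the graph of a solution $u$, and all the others lie in fibres.

The projection of $\beta$ to $H_2(X',\Lambda)$ is zero. By (3), the areas of the other components therefore add up to
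$$-\operatorname{area}(u)\le\int_D|\bar\partial u|^2\le\pi(r+\sup|\nu|)^2<\rho .$$
By (D), all the other disc components are constant. By (S), no nonconstant sphere meets $\Lambda$. A branch attached at a boundary node would thus be entirely constant, which stability forbids.

If $c=0$, all components project to $J'$-holomorphic curves, and the total integral of $\Omega'$ is zero. So these projections are constant, and stability excludes trees.

If $c=r$, then $\bar\partial w=r$, while $|w|<r$ on $\partial D$. This gives the contradiction
$$\pi r=\Big|\int_D\bar\partial w\Big|=\Big|\frac1{2i}\oint_{\partial D}w\,dz\Big|<\pi r .\qquad ∎$$

## 5. Proofs of Theorems A and B

### 5.1. No spheres: Theorem B and the aspherical case

Let $\mathcal M$ be the space of pairs $(c,u)$ solving (4), with $u(1)=p$ and $u$ null-homotopic in $(X',\Lambda)$. By Lemma 2, it has no point with $c=r$, and its only point with $c=0$ is the constant map. The linearization there is the standard $\bar\partial$ with constant totally real boundary condition and the constraint $\xi(1)=0$. This is an isomorphism.

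For generic $\nu$, the solutions with $0<c<r$ are cut out transversely. Indeed, $u(1)=p$, so $u$ maps a nonempty open subset of $\operatorname{int}D$ into $U$, and there $\nu$ can be varied freely along the graph. A cokernel element annihilating these variations vanishes on an open set, hence everywhere by unique continuation. The Sard–Smale theorem then applies as usual [MS, Chapter 3].

By Riemann–Roch [MS, Appendix C], the index with $c$ free and $u(1)$ fixed is one plus the Maslov index, and the Maslov index here is zero. Thus $\mathcal M$ is a one-manifold with exactly one boundary point. Consequently **$\mathcal M$ is not compact**.

By Gromov compactness and Lemma 2, there is a sequence $(c_n,u_n)$ in $\mathcal M$ that converges to a solution $(c,u)$ with $k\ge1$ trees of spheres attached at distinct interior points $z_1,\dots,z_k$. The convergence is smooth away from these points, and $0<c<r$. By stability, each tree contains a nonconstant sphere.

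By (S), this is impossible if $X$ is a completed Liouville filling or if $M$ is symplectically aspherical. This proves Theorem B, Theorem A(a), and the aspherical case of A(b). ∎

### 5.2. The monotone case

Here $X=E$, and every nonconstant $J_M$-sphere has $c_1(TM)\ge2$. We show that for generic $\nu$ the limit $u=(v,w)$ found above cannot exist. Let $A\in H_2(M)$ be the total class of the spheres. Then
$$[u]=-A\ \text{ in }H_2(X',\Lambda),\qquad c_1(TM)(A)\ge2k .$$

Near the zero section $\nu$ vanishes. There the $E$-component $v$ of a solution is a holomorphic section of $(q\circ v)^*E$, for the holomorphic structure defined by the connection. Since $v$ is nonzero on $\partial D$, its zeros are isolated and have positive order.

The maps $u_n$ are null-homotopic, so the $v_n$ have no zeros. A zero of $v$ away from the $z_j$ would persist in $v_n$. Hence $v$ vanishes only at the $z_j$, with orders $d_j\ge0$. Intersecting $[u]=-A$ with $M\times\mathbb C$ gives $\sum d_j=-c_1(E)(A)$. The Maslov index of $u$ is therefore
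$$\mu(u)=-2c_1(TX')(A)=-2c_1(TM)(A)+2\sum d_j .$$

Now divide out the zeros. Put $P(z)=\prod_j(z-z_j)^{d_j}$, and let $P$ act on $X'$ by multiplication in the fibres of $E$. Then $u=P\cdot u'$ for a smooth map $u':D\to SY\times\mathbb C$. The $\mathbb C^*$-action on $E$ is holomorphic, so
$$\bar\partial u'=(0,c)+(P^{-1})_*\,\nu(c,z,P\cdot u'),\qquad (P\cdot u')(\partial D)\subset\Lambda,\qquad (P\cdot u')(1)=p.\tag{5}$$
The term containing $\nu$ vanishes near each $z_j$, because $P\cdot u'$ lies outside $\overline U$ there.

For fixed $k$ and $(d_j)$, this is a smooth Fredholm problem in the unknowns $(c,z_1,\dots,z_k,u')$, with totally real boundary condition $P(z)^{-1}\cdot\Lambda$. On $TX'=q^*TM\oplus q^*E\oplus\mathbb C$, multiplication by $P^{-1}$ acts only on the middle line bundle. It therefore lowers the Maslov index by $2\sum d_j$. So the index of (5) at our solution is
$$1+2k-2c_1(TM)(A)\le1-2k<0 .$$

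The transversality argument of §5.1 applies to (5) without change, since $P$ is invertible wherever $u\in U$. There are countably many choices of $k$ and $(d_j)$. For generic $\nu$, none of these problems has a solution of negative index. This contradiction proves Theorem A(b). ∎

### 5.3. The relatively spin case

For general $M$, we count the stable discs of Lemma 2 together with their sphere bubbles. We use the following standard result.

**Invariance of the virtual degree** ([FOOO, §7.1, Chapter 8, Appendix A1]; see [Fu, §§2, 11] for tame structures, convex targets and one-parameter families). *Let $N$ be a closed connected relatively spin Lagrangian in a symplectic manifold $Z$, and let $\beta\in H_2(Z,N)$ have Maslov index $2$. Let $J_c$ be a smooth path of tame almost complex structures, all convex at infinity with respect to one exhausting function. Let $\overline{\mathcal M}_1(\beta;J_c)$ be the space of stable discs in class $\beta$ with one boundary marked point. Suppose that, for all $c$, none of these discs has a boundary node.*

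*Then $\mathrm{ev}:\overline{\mathcal M}_1(\beta;J_c)\to N$ has a virtual degree that is independent of $c$. It is zero if the space is empty. It is the ordinary degree if the space consists of regular smooth discs without automorphisms.*

This is Stokes' theorem for the parametrized moduli space. That space has an oriented Kuranishi structure whose boundary consists of its two ends and the curves with boundary nodes. No Floer complex or unobstructedness assumption is involved.

We first arrange that our $N$ is relatively spin. Write $w_2(K)=\eta|_K$ with $\eta\in H^2(Y;\mathbb F_2)$, and consider the Gysin sequence
$$H^2(M;\mathbb F_2)\xrightarrow{q^*}H^2(Y;\mathbb F_2)\xrightarrow{q_!}H^1(M;\mathbb F_2).$$
Before constructing $\Lambda$, pull everything back to a cover of $M$ of degree at most two that kills $q_!\eta$, and replace $K$ by a component of its preimage. This preserves $\max f$, and chords upstairs project to chords of the same length. So we may assume that $\eta=q^*\eta_0$.

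Now $N\cong K\times T^3$ is orientable. Our loop preserves the fibres of $q$, so the composite $N\to Z\to M$ is given by $q(\phi^\tau(k))$, which is homotopic to $q(k)$. Hence $w_2(N)$ is the pullback of $\eta_0$, and $N$ is relatively spin in $Z$.

Take $\nu=0$. The class $\beta$ has Maslov index $2$, convexity was checked in §4.2, and Lemma 2 excludes boundary nodes. So the virtual degree is the same at $c=0$ and $c=r$.

At $c=0$, Lemma 2 says that the stable discs are exactly $D\times\{x\}$ with $x\in\Lambda$. They have no automorphisms. They are regular, because the linearized operator is a sum of standard operators on line bundles of Maslov indices $2,0,\dots,0$. Evaluation at the marked point is a diffeomorphism onto $N=\partial D\times\Lambda$, so the degree is $\pm1$.

At $c=r$ the moduli space is empty, so the degree is $0$. This contradiction proves Theorem A(c). ∎

## References

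- [BC] F. Broćić, D. Cant, *Lengths of Reeb chords and Viterbo restriction*, arXiv:2606.16270.
- [EP] Y. Eliashberg, L. Polterovich, *Partially ordered groups and geometry of contact transformations*, Geom. Funct. Anal. 10 (2000).
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP, 2009.
- [Fr] U. Frauenfelder, *Gromov convergence of pseudoholomorphic disks*, J. Fixed Point Theory Appl. 3 (2008).
- [Fu] K. Fukaya, *Cyclic symmetry and adic convergence in Lagrangian Floer theory*, Kyoto J. Math. 50 (2010); arXiv:0907.4219.
- [Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).
- [GZ] K. Guo, Z. Zhou, *The Arnol'd chord conjecture for $ST^*T^3$*, arXiv:2606.15318.
- [HT] M. Hutchings, C. H. Taubes, *Proof of the Arnold chord conjecture in three dimensions* I, Math. Res. Lett. 18 (2011); II, Geom. Topol. 17 (2013).
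- [Mo] K. Mohnke, *Holomorphic disks and the chord conjecture*, Ann. of Math. 154 (2001).
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [Po] L. Polterovich, *Symplectic displacement energy for Lagrangian submanifolds*, Ergodic Theory Dynam. Systems 13 (1993).
- [Sh] E. Shelukhin, *On orderability and the chord conjecture*, arXiv:2608.10493.
- [Si] J.-C. Sikorav, *Quelques propriétés des plongements lagrangiens*, Mém. Soc. Math. France 46 (1991).
- [Zh] Z. Zhou, *On the minimal symplectic area of Lagrangians*, arXiv:2012.03134.
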